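\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title[The metric mixed Littlewood theorem]
{A short proof of the metric theorem for the mixed Littlewood Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bugeaud, Haynes and Velani determined when the inequality
$$ f_1(|n|_{p_1})\cdots f_k(|n|_{p_k})\,\|n\alpha\|\le\psi(n) $$
has infinitely many solutions for almost all $\alpha$, where the $f_i$ are
arbitrary positive functions and $\psi$ is decreasing. We prove their theorem
in full by one short mean square estimate. The proof is self-contained. It
needs no theorem of Duffin--Schaeffer type, no zero-one law and no estimate
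for Euler's function.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|$ for the distance from $x$ to $\Z$. Littlewood's Conjecture
predicts that $n\|n\alpha\|\|n\beta\|$ has lower limit zero, whatever the
real numbers $\alpha$ and $\beta$. Its `mixed' version, due to de Mathan and
Teuli\'e \cite{MT}, puts a $p$-adic absolute value in place of one factor and
predicts that
$$ \liminf_{n\to\infty}\, n\,|n|_p\,\|n\alpha\|=0
   \qquad\text{for all }\alpha\in\R . $$
In the first problem, the rate of approximation that holds almost everywhere
was found by Gallagher \cite{Gal}. In the second it was found by Bugeaud,
Haynes and Velani \cite{BHV}. To state their results, fix distinct primes
$p_1,\ldots,p_k$ and a non-increasing function $\psi:\N\to[0,\infty)$.

\begin{theorem}[{\cite[Theorem 1]{BHV}}]\label{thm:log}
The set of $n\in\N$ with
$$ |n|_{p_1}\cdots|n|_{p_k}\,\|n\alpha\|\le\psi(n) $$
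is finite for almost all $\alpha\in\R$ if $\sum_n(\log n)^k\psi(n)<\infty$,
and is infinite for almost all $\alpha\in\R$ otherwise.
\end{theorem}

This comes from their main result, which allows arbitrary weights.

\begin{theorem}[{\cite[Theorem 2]{BHV}}]\label{thm:main}
Given functions $f_1,\ldots,f_k:\R\to(0,\infty)$, put
$$ \Psi(n):=\frac{\psi(n)}{f_1(|n|_{p_1})\cdots f_k(|n|_{p_k})}\,. $$
The set of $n\in\N$ with
\begin{equation}\label{ineq}
\|n\alpha\|\le\Psi(n)
\end{equation}
is finite for almost all $\alpha\in\R$ if $\sum_n\Psi(n)<\infty$, and is
infinite for almost all $\alpha\in\R$ otherwise.
\end{theorem}

The proof in \cite{BHV} first finds the mean value of $\varphi(n)/n$ on the
integers coprime to $p_1\cdots p_k$, where $\varphi$ is Euler's function. It
then inserts $\Psi$ by partial summation and appeals to the Duffin--Schaeffer
Theorem \cite{DS}. That theorem in turn rests on an overlap estimate, a second
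moment argument and a passage from positive to full measure.

The later treatments known to us also combine an average of $\varphi$ with a
theorem of Duffin--Schaeffer type. This is so for the multiplicative extension
of Theorem~\ref{thm:main} by Beresnevich, Haynes and Velani \cite{BeHV}, and
for the work of Harrap and Haynes \cite{HH} on pseudo-absolute values. It is
also so for the recent inhomogeneous version of Theorem~\ref{thm:log} by Chow
and Jones \cite{CJ}, who handle the average by the inequality of arithmetic
and geometric means and then apply the deep result of \cite{OAI}. Even the
Koukoulopoulos--Maynard Theorem \cite{KM} leaves such an average to be
estimated.

The purpose of this note is to do without both ingredients. We count the
approximations $a/n$ with $\gcd(a,n)\le K$, where $K$ is a large constant.
Each rational number is then counted at most $K$ times, which controls the
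second moment. Monotonicity shows that the fractions left out make up only a
small proportion of the first moment. The two bounds nearly match, and so full
measure follows at once. The whole proof is in Section~\ref{sec:main}, and
the only named results it uses are Fatou's Lemma and the easy half of the
Borel--Cantelli Lemma.

Bounding $\gcd(a,n)$, instead of requiring it to be $1$, is an idea of Schmidt
\cite{Sch}, who used it to count solutions for monotonic approximating
functions. His argument is the closest ancestor of ours; see \cite{Har,Kaz}
for other uses of the device. The overlap estimate, Lemma~\ref{lem:overlap},
is also classical: versions of it appear in \cite{DS,Sch,Gal}. What we add is
the observation that the elementary Lemma~\ref{lem:mult} is all that this
method needs in order to cope with the non-monotonic function $\Psi$.

Section~\ref{sec:log} gives a short deduction of Theorem~\ref{thm:log}. In
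Section~\ref{sec:rel} we show that the same estimate yields an asymptotic
formula for the number of solutions, and that Lemma~\ref{lem:mult} also
shortens the original route.

Throughout, $\lambda$ is Lebesgue measure and
$$ P:=p_1\cdots p_k,\qquad
   \cQ:=\{p_1^{a_1}\cdots p_k^{a_k}: a_1,\ldots,a_k\in\Z_{\ge0}\}. $$
Every $n\in\N$ factors uniquely as $n=qn^*$ with $q\in\cQ$ and $n^*$ coprime
to $P$.

\section{Theorem \ref{thm:main} implies Theorem \ref{thm:log}}\label{sec:log}

Take $f_i(x)=x$ for $x>0$. Then $\Psi(qm)=q\psi(qm)$ for $q\in\cQ$ and $m$
coprime to $P$, and so only the following lemma is needed.

\begin{lemma}\label{lem:log}
The series
$$ \Sigma:=\sum_{q\in\cQ}\,q\sum_{\gcd(m,P)=1}\psi(qm)
   \qquad\text{and}\qquad \sum_{n\in\N}(\log n)^k\psi(n) $$
converge or diverge together.
\end{lemma}

\begin{proof}
For each $q\in\cQ$ we have
$$ \frac1P\sum_{n\ge q}\psi(n)\ \le\ q\sum_{\gcd(m,P)=1}\psi(qm)
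   \ \le\ 2\sum_{n>q/2}\psi(n). $$
For the first inequality, divide the integers $n\ge q$ into the blocks
$[qm,qm+qP)$ with $m\equiv1\pmod P$. Each block holds $qP$ integers, at which
$\psi\le\psi(qm)$. For the second, use the disjoint blocks $(qm-q/2,qm]$. Each
holds at least $q/2$ integers, at which $\psi\ge\psi(qm)$.

Let $Q(x):=\#(\cQ\cap[1,x])$. Summing over $q$ gives
$$ \frac1P\sum_{n\in\N}Q(n)\psi(n)\ \le\ \Sigma\ \le\
   2\sum_{n\in\N}Q(2n)\psi(n). $$
The lemma follows, since counting the possible exponents $a_i$ shows that
$(\log x/\log P)^k\le Q(x)\le(1+\log x/\log2)^k$ for $x\ge1$.
\end{proof}

These blocks are essentially those of \cite[Section 2]{BHV}, and the
restriction to $m\equiv1\pmod P$ was suggested by the referee of that paper.
The saving comes from summing over $m$ before $q$.

\section{Proof of the main theorem}\label{sec:main}

By periodicity we may suppose that $\alpha\in[0,1]$. For a given $n$, the set
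of such $\alpha$ satisfying \eqref{ineq} has measure at most $2\Psi(n)$. The
Borel--Cantelli Lemma therefore settles the convergent case.

Since $|qm|_{p_i}=|q|_{p_i}$ when $m$ is coprime to $P$, the non-negative
function $\Psi$ satisfies
\begin{equation}\label{mono}
\Psi(qm')\ge\Psi(qm)\qquad
\text{if } q\in\cQ,\quad 1\le m'\le m,\quad \gcd(mm',P)=1 .
\end{equation}
This is all that we shall use about the form of $\Psi$.

\subsection{Preliminaries}

The first lemma bounds the share of $\sum\Psi(n)$ carried by the multiples of
a given integer.

\begin{lemma}\label{lem:mult}
For all $d,N\in\N$,
$$ \sum_{n\le N,\ d\mid n}\Psi(n)\ \le\ \frac{P}{d^*}\sum_{n\le N}\Psi(n). $$
\end{lemma}

\begin{proof}
Let $n\le N$ be a multiple of $d$ and write $n=qm$ with $m=n^*$, so that
$d^*\mid m$. Assign to $n$ the integers
$$ q(m-jP),\qquad j\in\Z,\quad 0\le jP<d^* . $$
There are at least $d^*/P$ of them and they lie in $[1,N]$. As $m-jP$ is
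coprime to $P$, \eqref{mono} shows that $\Psi\ge\Psi(n)$ at each of them. No
integer is assigned to two different $n$: it determines $q$ and $m-jP$, and
rounding $m-jP$ up to a multiple of $d^*$ recovers $m$. Now sum over $n$.
\end{proof}

For $a\in\Z$ and $n\in\N$ let
$I_{a,n}:=\{\alpha\in\R:|n\alpha-a|\le\Psi(n)\}$. This interval has centre
$a/n$ and length $2\Psi(n)/n$, and $I_{a+n,n}=I_{a,n}+1$.

\begin{lemma}\label{lem:overlap}
For all $m,n\in\N$, equal or not,
$$ \sum_{\substack{a,b\in\Z\\ a/n\ne b/m}}
   \lambda\big(I_{a,n}\cap I_{b,m}\cap[0,1]\big)\ \le\ 4\Psi(n)\Psi(m). $$
\end{lemma}

\begin{proof}
The function $T(t):=\lambda\big((I_{0,n}+t)\cap I_{0,m}\big)$ is even and is
non-increasing for $t\ge0$. Its integral over $\R$ is
$\lambda(I_{0,n})\lambda(I_{0,m})=4\Psi(n)\Psi(m)/(mn)$.

By periodicity, the sum in the lemma is unchanged if we drop the intersection
with $[0,1]$ and restrict $a$ to $1\le a\le n$. Its terms are then
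$T\big((am-bn)/(mn)\big)$. Let $g:=\gcd(m,n)$. The number $am-bn$ is a
non-zero multiple $hg$ of $g$, and each $h$ occurs $g$ times, because the
congruence $am\equiv hg\pmod n$ has $g$ solutions. Hence the sum equals
\[ 2g\sum_{h\ge1}T\Big(\frac{hg}{mn}\Big)\ \le\
   2mn\int_0^\infty T(t)\,dt\ =\ 4\Psi(n)\Psi(m). \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in the divergent case}

Suppose that $S_N:=\sum_{n\le N}2\Psi(n)$ tends to infinity, and consider only
$N$ with $S_N>0$. Fix $K\in\N$ and put
$$ Z_N(\alpha):=\#\{(a,n)\in\Z\times\N:\
   n\le N,\ \gcd(a,n)\le K,\ \alpha\in I_{a,n}\}. $$

We begin with the first moment. By periodicity,
$$ \int_0^1Z_N\,d\alpha=\sum_{n\le N}\frac{2\Psi(n)}{n}\,
   \#\{1\le a\le n:\gcd(a,n)\le K\}\ \le\ S_N . $$
For each divisor $d$ of $n$, at most $n/d$ of the integers $1\le a\le n$ have
$\gcd(a,n)=d$. Thus Lemma~\ref{lem:mult} gives
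\begin{equation}\label{first}
\int_0^1Z_N\,d\alpha\ \ge\
S_N-\sum_{d>K}\frac1d\sum_{n\le N,\ d\mid n}2\Psi(n)\ \ge\ (1-\eps_K)S_N,
\qquad \eps_K:=\sum_{d>K}\frac{P}{d\,d^*}\,.
\end{equation}
Here $\eps_K\to0$ as $K\to\infty$, because
$$ \sum_{d\in\N}\frac1{d\,d^*}\ \le\
   \sum_{q\in\cQ}\frac1q\,\sum_{m\in\N}\frac1{m^2}\ \le\ 2^{k+1}. $$

Next, $Z_N(\alpha)^2$ is the number of ways to choose, in order, two pairs
$(a,n)$ and $(b,m)$ counted by $Z_N(\alpha)$. A rational number has only $K$
representations $b/m$ with $m\ge1$ and $\gcd(b,m)\le K$, so at most
$KZ_N(\alpha)$ of the choices have $a/n=b/m$. Applying
Lemma~\ref{lem:overlap} to the others, we obtain
\begin{equation}\label{second}
\int_0^1Z_N^2\,d\alpha\ \le\ KS_N+S_N^2 .
\end{equation}
On expanding the square, \eqref{first} and \eqref{second} give
\begin{equation}\label{key}
\int_0^1\Big(1-\frac{Z_N}{S_N}\Big)^2d\alpha\ \le\ 2\eps_K+\frac{K}{S_N}\,.
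\end{equation}

Let $E$ be the set of $\alpha\in[0,1]$ for which \eqref{ineq} has only
finitely many solutions. For $\alpha\in E$ the sequence $Z_N(\alpha)$ is
bounded, so the integrand in \eqref{key} tends to $1$ as $N\to\infty$. By
Fatou's Lemma, $\lambda(E)\le2\eps_K$. Since $K$ is arbitrary,
$\lambda(E)=0$. \qed

\section{Related results and an open problem}\label{sec:rel}

Nothing in this section is needed for Theorems \ref{thm:log} and
\ref{thm:main}.

\subsection{Counting solutions}

Estimate \eqref{key} holds for every $K$, so we are free to let $K$ grow with
$N$. This sharpens the divergent case as follows. For constant $f_i$ the
result is due to Schmidt \cite{Sch}, who also gave an error term.

\begin{theorem}\label{thm:count}
In the divergent case of Theorem \ref{thm:main}, let $R_N(\alpha)$ be the
number of solutions $n\le N$ of \eqref{ineq}. For almost all $\alpha$,
$$ R_N(\alpha)\sim\sum_{n\le N}\min\{1,2\Psi(n)\}\qquad(N\to\infty). $$
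\end{theorem}

\begin{proof}
Replacing $\Psi$ by $\min\{\Psi,1/2\}$ preserves $R_N$, the divergence and
\eqref{mono}. We may therefore assume that $\Psi\le1/2$ and prove that
$R_N\sim S_N$. Now $\int_0^1R_N\,d\alpha=S_N$, and $R_N\ge Z_N$ at irrational
points. So \eqref{first} gives $\int_0^1|R_N-Z_N|\,d\alpha\le\eps_KS_N$. Also
$$ \eps_K\ \le\ PK^{-1/2}\sum_{q\in\cQ}q^{-1/2}\sum_{m\in\N}m^{-3/2}
   \ \ll\ K^{-1/2}, $$
where implied constants depend only on $P$. For $S_N\ge1$ take
$K=\lceil S_N^{2/3}\rceil$. By \eqref{key} and the Cauchy--Schwarz inequality,
$$ \int_0^1\Big|1-\frac{R_N}{S_N}\Big|\,d\alpha\ \le\
   \eps_K+\Big(2\eps_K+\frac K{S_N}\Big)^{1/2}\ \ll\ S_N^{-1/6}. $$
We finish with the usual subsequence argument. Let $N_j$ be the least $N$ with
$S_N\ge j^7$, so that $j^7\le S_{N_j}<j^7+1$. The last bound is summable along
$(N_j)$, and hence $R_{N_j}/S_{N_j}\to1$ almost everywhere. As $R_N$ and $S_N$
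are non-decreasing in $N$ and $S_{N_{j+1}}/S_{N_j}\to1$, the same limit holds
along all $N$.
\end{proof}

\subsection{Reduced fractions}

The Duffin--Schaeffer Theorem \cite{DS} concerns any $\Psi:\N\to[0,\infty)$
with $\sum\Psi(n)=\infty$. Its hypothesis is that, for some $c>0$ and
infinitely many $N$,
\begin{equation}\label{ds}
\sum_{n\le N}\frac{\varphi(n)}{n}\Psi(n)\ \ge\ c\sum_{n\le N}\Psi(n).
\end{equation}
Its conclusion is that almost every $\alpha$ lies in $I_{a,n}$ for infinitely
many coprime pairs $(a,n)$. The route taken in \cite{BHV} thus produces
reduced fractions, although Theorem~\ref{thm:main} does not ask for them.

A reader who wants this refinement, or who is content to quote \cite{DS}, can
obtain \eqref{ds} directly from Lemma~\ref{lem:mult}. Let $\ell$ denote a
prime. Since $\prod_{j=2}^{2P}(1-1/j)=1/(2P)$, we have
$$ \frac{\varphi(n)}n=\prod_{\ell\mid n}\Big(1-\frac1\ell\Big)\ \ge\
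   \frac1{2P}\Big(1-\sum_{\ell\mid n,\ \ell>2P}\frac1\ell\Big). $$
Multiply by $\Psi(n)$, sum over $n\le N$ and apply Lemma~\ref{lem:mult} with
$d=d^*=\ell$. As $\sum_{\ell>2P}P/\ell^2\le1/2$, we obtain \eqref{ds} for
every $N$, with $c=1/(4P)$.

\subsection{An inhomogeneous problem}

If $\|n\alpha\|$ is replaced by $\|n\alpha-\gamma\|$, the centres of our
intervals move to $(a+\gamma)/n$. Two distinct centres with denominators $m$
and $n$ can then be much closer than $\gcd(m,n)/(mn)$, and the proof of
Lemma~\ref{lem:overlap} breaks down. The inhomogeneous version of
Theorem~\ref{thm:log} in \cite{CJ} relies on \cite{OAI}; work by Jones
towards an independent proof is reported in \cite[Section 3.1]{CJ}.

\noindent{\bf Problem.} Find a proof as short as that of
Section~\ref{sec:main} for the analogue of Theorem~\ref{thm:main} with
$\|n\alpha-\gamma\|$, where $\gamma\in\R$ is fixed.

\end{document}
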